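\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tabularx,tcolorbox}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{note}{Note}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}

\title{Simpler Multipass Linear Sketches for LP-Type Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
LP-type problems include linear programming, the Minimum Enclosing Ball (MEB)
problem, and the Linear Support Vector Machine (SVM) problem. \c{C}ekirge, Gay,
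and Woodruff showed that a $d$-dimensional problem of this kind, whose input can
be snapped to a net of $N$ points, can be approximated in $O(ds)$ passes with
$O(sN^{3/s})\cdot\poly(d,\log N)$ words of space, with similar bounds for streams
with deletions and for distributed inputs. We give a short, self-contained proof
of their theorem in all four of its models. We observe that Clarkson's
reweighting algorithm only needs each point to be drawn with at least a constant
fraction of its intended probability, and that a pairwise independent hash
function provides this directly. The proof uses no $\ell_0$ estimators, no
black-box $\ell_0$ samplers, no VC theory, and no tail bound other than Markov's
inequality. It also lowers the space to $O(d^3N^{1/s}\log N)$ words.
\end{abstract}

\section{Introduction}

LP-type problems, due to Sharir and Welzl~\cite{SW92}, abstract a basic feature
of low dimensional linear programming: however many constraints there are, a few
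of them determine the optimum. The MEB and linear SVM problems share this
feature, so one algorithm for the class serves several tasks in geometry and
machine learning.

The input to these tasks is often too large to store. It may arrive as a stream
of insertions and deletions, or be spread over many machines. A standard tool in
these settings is a linear sketch, which is a linear image of the vector that
counts the copies of each input point. Such a sketch can be updated one point at
a time, and a deletion exactly cancels an insertion.

\c{C}ekirge, Gay, and Woodruff~\cite{CGW25} used linear sketches to approximate
LP-type problems in a number of passes and words that does not depend on the
number of input points. They snap the input to a net, and then run a version of
Clarkson's reweighting algorithm~\cite{C95,AKZ19} on the snapped points. The
difficulty is that many input points may snap to the same net point, and that
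points may be deleted. The algorithm must therefore take weighted samples from
the \emph{distinct, surviving} snapped points.

\subsection{Our Contributions}

We give a simpler proof of the main result of~\cite{CGW25}, their Theorem~1, in
the following slightly stronger form. Properties (P1)--(P3) are the standing
assumptions of~\cite{CGW25}, and we recall them in Section~\ref{sec:algorithm}.

\begin{tcolorbox}[sharp corners=all,colback=white,boxrule=0.4pt]
\begin{theorem}\label{thm:main}
Consider an LP-type problem of combinatorial dimension $O(d)$ that satisfies
\textup{(P1)--(P3)} for a net of size $N$, and whose solutions fit in $O(1)$
words. For every $s\in[1,\log N]$ and every constant $c\ge1$, a
$(1+O(\eps))$-approximate solution can be found with probability at least
$1-N^{-c}$ within the following bounds.
\begin{itemize}
\item \textbf{Multipass Streaming}: $O(ds)$ passes and $O(d^3N^{1/s}\log N)$
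words of space.
\item \textbf{Strict Turnstile}: $O(ds+\log\log(\Delta d))$ passes and
$O(d^3N^{1/s}\log N)$ words of space, where $\Delta$ bounds the coordinates.
\item \textbf{Coordinator}: $O(ds)$ rounds and a load of $O(d^4N^{1/s}+k)$ words,
where $k$ is the number of machines.
\item \textbf{Parallel Computation}: $O(ds)$ rounds and a load of
$O(d^4N^{1/s}+k)$ words.
\end{itemize}
Once the net is fixed, every pass computes a linear sketch of the
$N$-dimensional vector that counts the snapped points.
\end{theorem}
\end{tcolorbox}

The statement in~\cite{CGW25} has the same numbers of passes and rounds, space
$O(sN^{3/s})\cdot\poly(d,\log N)$, and load $O(\poly(d,N^{1/s})+k)$. It concerns
nets with $\log N\in\poly(d,\log(1/\eps))$, and it also assumes VC dimension
$O(d)$, which we do not need. The lattice net of Section~\ref{sec:nets} gives the
corollary of~\cite{CGW25} as well.

\begin{corollary}\label{cor:lattice}
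Let $\eps\le1/2$, and suppose that the hypotheses of Theorem~\ref{thm:main} hold
for the lattice net. For every $s\in[1,d\log(1/\eps)]$, the multipass streaming
algorithm uses $O(ds)$ passes and
$O\bigl((\sqrt d/\eps)^{3d/s}\,d^4\log(d/\eps)\bigr)$ words.
\end{corollary}

The proof in~\cite{CGW25} simulates an ideal weighted sample of $m$ points. It
splits the points into weight classes, estimates the size of each class to
within $1\pm m^{-3/2}$, and samples inside the classes with $\ell_0$ samplers. A
total variation argument then transfers the $\epsilon$-net theorem from the ideal
sample to the simulated one. Two more families of estimators decide whether an
iteration may update the weights, and a Chernoff bound counts the iterations
that do.

We do not simulate an ideal sample. If the weights are updated in every
iteration and analyzed in expectation, the one fact needed about the sample comes
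from symmetry, and symmetry holds for independent draws from \emph{any}
distribution. It is then enough that each point is drawn with at least one eighth
of its intended probability. A sampler may be biased, and may usually return
nothing, and still meet this requirement. We build such a sampler from scratch,
with the weights placed in its hash thresholds, so nothing has to be estimated.
Table~\ref{tab:comparison} compares the two proofs.

\begin{table}[ht]
\caption{Comparison of the two proofs. The change from $3/s$ to $1/s$ only
rescales $s$; the saving in space is in the other factors.}
\label{tab:comparison}
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabularx}{\textwidth}{lXX}
\hline
\textbf{Step} & \textbf{\cite{CGW25}} & \textbf{This paper}\\
\hline
Few violators & $\epsilon$-net theorem~\cite{HW86} & Symmetry\\
Weighted sampling & Weight classes, $\ell_0$ estimators~\cite{KNW10}, and
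$\ell_0$ samplers~\cite{JST11} & Pairwise independent hashing and counters\\
Sampling error & Total variation distance & A factor $8$ in the sample size\\
Iteration count & Success test, further estimators, and a Chernoff bound &
Markov's inequality\\
Space (words) & $O(d^7sN^{3/s})\cdot\polylog(d,N)$ & $O(d^3N^{1/s}\log N)$\\
\hline
\end{tabularx}
\end{table}

Section~\ref{sec:algorithm} describes the algorithm,
Appendix~\ref{app:algorithm} proves it correct, and Appendix~\ref{app:models}
counts its resources in each model. The proof of Theorem~\ref{thm:main} invokes
no result from the literature. We do not revisit the other results
of~\cite{CGW25}, namely the lower bounds, the running times, and the
verification of (P3) for problems other than MEB.

\subsection{Related Work}

The reweighting method is due to Clarkson~\cite{C95}, as is the argument that
some element of a basis gains weight quickly. Our Lemma~\ref{lem:violators} is a
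version of his bound on the expected number of violators, proved as in the
sampling lemma of G\"artner and Welzl~\cite{GW01}. The analysis closest to ours
is that of Brise and G\"artner~\cite{BG11}, who showed that Clarkson's success
test can be dropped because a bound in expectation suffices.
Algorithm~\ref{alg:main} is their ``Swiss Algorithm'' with a larger multiplier
and a weaker sampler.

For big data models, Assadi, Karpov, and Zhang~\cite{AKZ19} introduced the large
multiplier, the recomputation of weights from stored solutions, and the two-stage
sampling from machines that we adapt. Their streaming algorithm handles only
insertions, and its bounds depend on the number of input points. Snapping to a
net, and finding the scale of the net by binary search, are from~\cite{CGW25}.
Assadi's matching algorithm~\cite{A25} also runs for a fixed number of iterations
and returns the best solution seen. Objois and Vladu~\cite{OV25} give a variant
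of Clarkson's algorithm that knows the total weight only up to a constant factor.

The parts of our sampler are also known. Isolating an element with pairwise
independent hashing goes back to Valiant and Vazirani~\cite{VV86}, and
subsampling at all scales is the usual design of an $\ell_0$
sampler~\cite{FIS08,JST11,CF14}. The three-counter test for a single element
appears in Ganguly~\cite{G07}; see also~\cite{BPS12}. Thresholds proportional to
the weights are used in priority sampling~\cite{DLT07} and in precision
sampling~\cite{AKO11}, whose $\ell_p$ sampler rests on a calculation like the one
in our Lemma~\ref{lem:sketch}. Our contribution is to notice that these parts fit
together through the one-sided guarantee of Definition~\ref{def:draw}, and that
this suffices for all of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Input and Cost Model}
The input is a multiset $P$ of $n\ge2$ points from the grid
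$G=\{-\Delta,\dots,\Delta\}^d$, or from this grid scaled into $[-1,1]^d$. A word
has $d\log(n\Delta)$ bits, and logarithms are in base $2$. As in~\cite{CGW25}, we
charge for what is stored and sent. Snapping a point, testing a constraint, and
solving the problem on a stored set are given subroutines.

\paragraph{Big Data Models}
A \emph{multipass streaming} algorithm reads the list $P$ several times. In the
\emph{strict turnstile} model the list consists of insertions and deletions. No
multiplicity is negative at its end, and $P$ is what remains. In the
\emph{coordinator} model, $P$ is split among $k$ machines, and in each round a
coordinator sends a message to every machine and receives a reply. In the
\emph{parallel computation} model the machines message one another directly. The
\emph{load} is the largest number of words that one party sends or receives in a
round.

\paragraph{Combinatorial Dimension}
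An LP-type problem $(S,f)$ assigns to each $A\subseteq S$ a solution $f(A)$ in a
totally ordered set $R$. A \emph{basis} of $A$ is a minimal $B\subseteq A$ with
$f(B)=f(A)$. The combinatorial dimension is the largest size of a basis of any
set. We write $\nu=O(d)$ for a known positive integer that bounds it.

\paragraph{Nets and Snapping}
A net is a set of at most $N$ points of $S$, which we identify with the numbers
$1,\dots,N$, together with a map that snaps each input point to one of them. The
bound $N\ge2$ is known and fits in $O(1)$ words; \cite{CGW25} even assumes
$N\ll n$. The net is either fixed in advance or \emph{centered}. A centered net
is used for inputs in $G$, and is determined by a point $p_0\in P$ and a scale
$\delta\in[D,2D]$, where $D=\max_{p\in P}\|p-p_0\|$. (If $D=0$, the answer is
just $f(\{p_0\})$.)

Let $v_q$ be the number of points of $P$ snapped to $q$, and let $Q=\{q:v_q>0\}$
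be the set of snapped points. The vector $v$ is a linear sketch of the input of
dimension $N$, and it is never stored. For weights $w$ and a set $A$, we write
$w(A)=\sum_{q\in A}w(q)$.

\paragraph{Pairwise Independent Hashing}
Identify $\{0,\dots,2^L-1\}$ with the field of $2^L$ elements, and let
$h(q)=aq+b$ for independent uniform field elements $a,b$. For $q\ne q'$, the map
$(a,b)\mapsto(h(q),h(q'))$ is a bijection, so $h(q)$ and $h(q')$ are independent
and uniform. Storing $h$ takes $O(L)$ bits.

\section{Algorithm}\label{sec:algorithm}

This section describes the algorithm behind Theorem~\ref{thm:main}. We make the
three assumptions of~\cite{CGW25}, of which the first two come
from~\cite{AKZ19}.
\begin{itemize}
\item[(P1)] Every $q\in S$ comes with a set $S_q\subseteq R$ of solutions that
satisfy it.
\item[(P2)] $f(A)=\min\bigcap_{q\in A}S_q$ for every $A\subseteq S$.
\item[(P3)] A $(1+O(\eps))$-approximation to $f(Q)$ yields a
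$(1+O(\eps))$-approximation to $f(P)$.
\end{itemize}
We say that $q$ \emph{violates} $x\in R$ if $x\notin S_q$. Three facts are
immediate from (P2): the function $f$ is monotone, no point of $A$ violates
$f(A)$, and every $x<f(A)$ is violated by some point of $A$.

By (P3) it suffices to compute $f(Q)$, and we compute it exactly. The algorithm
accesses $Q$ only through the following kind of sample.

\begin{definition}\label{def:draw}
Let $w$ give a positive integer weight to each point of $Q$. A \emph{$w$-draw} is
a random element $X$ of $Q\cup\{\bot\}$ such that
\[
\Pr[X=q]\ \ge\ \frac{w(q)}{8\,w(Q)}\qquad\text{for every }q\in Q.
\]
The value $\bot$ means that no point was returned.
\end{definition}

We start from positive integer weights $w_0$ and a known bound $M\ge w_0(Q)$. For
streams these will be $w_0\equiv1$ and $M=N$. The parameters are
\begin{equation}\label{eq:parameters}
r=\bigl\lceil eM^{1/(2s)}\bigr\rceil,\qquad m=8\nu^2r,\qquad
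u=\lceil2(c+2)s\rceil,\qquad T=\nu u=O(ds).
\end{equation}

\begin{algorithm}[H]
\DontPrintSemicolon
\For{$t=1,\dots,T$}{
Take $m$ fresh, independent, identically distributed $w_{t-1}$-draws\;
$x_t\leftarrow f(\text{the set of points drawn})$\;
$w_t(q)\leftarrow r\cdot w_{t-1}(q)$ if $q$ violates $x_t$, and
$w_t(q)\leftarrow w_{t-1}(q)$ otherwise\;
}
\Return{$\max(x_1,\dots,x_T)$}\;
\caption{Reweighting with one-sided draws}\label{alg:main}
\end{algorithm}

\medskip
The weights are not stored. We have $w_t(q)=w_0(q)\,r^{\ell_t(q)}$, where
$\ell_t(q)$ is the number of indices $i\le t$ such that $q$ violates $x_i$. So it
is enough to keep $x_1,\dots,x_t$.

\begin{claim}\label{clm:correct}
Algorithm~\ref{alg:main} returns $f(Q)$ with probability at least
$1-M^{-(c+1)}$.
\end{claim}

The proof, in Appendix~\ref{app:correct}, compares two rates of growth. The total
weight grows in expectation by a factor of at most $1+1/\nu$ per iteration, while
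a wrong answer forces some point to reach weight $r^{T/\nu}$. It remains to
produce draws in each model.

\subsection{Sampling with Duplicates and Deletions}\label{sec:sketch}

Let $w$ be positive integer weights on the whole net, fixed before the pass, and
let $L$ be an integer with $\max(N,w(Q))\le2^{L-1}$. Choose a pairwise
independent $h$ with values in $\{0,\dots,2^L-1\}$, and consider the nested sets
\[
A_j=\{q\in Q:\ h(q)<2^jw(q)\},\qquad j=0,1,\dots,L.
\]
If some $A_j$ has exactly one element, the sampler returns that element, and
otherwise it returns $\bot$. Since the sets are nested, the returned element does
not depend on the choice of $j$. To find it, we keep three counters for each $j$:
\begin{equation}\label{eq:counters}
z_i=\sum_{q:\ h(q)<2^jw(q)}v_q\,q^i,\qquad i=0,1,2.
\end{equation}
These sums range over the net and are linear in $v$. Inserting or deleting a
point that snaps to $q$ adds $\pm q^i$ to $z_i$ for every $j$ with
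$h(q)<2^jw(q)$.

\begin{lemma}\label{lem:sketch}
The three counters of $A_j$ determine whether $A_j$ is empty, whether it has
exactly one element, and if so which. The output of the sampler is a $w$-draw.
\end{lemma}

The proof is in Appendix~\ref{app:sketch}.

\subsection{Finding a Center under Deletions}

A centered net needs a point $p_0$ that is not deleted. The sampler above,
applied to the grid $G$ with unit weights, finds one. Keeping all of its levels
would make the number of words depend on $\Delta$, so we instead locate its first
nonempty level by binary search. A second binary search finds the scale $\delta$.
These searches account for the $\log\log(\Delta d)$ term in
Theorem~\ref{thm:main}, and Appendix~\ref{app:turnstile} gives the details.

\subsection{Sampling from Distributed Inputs}\label{sec:machines}

Let $Q_i$ be the set of distinct snapped points on machine $i$. Machines with no
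input take no part. The sets $Q_i$ may overlap, and we make no attempt to detect
this. Instead, we define $w_0(q)$ to be the number of machines with $q\in Q_i$,
so that we may take $M=kN$. No party needs to know $w_0$.

In iteration $t$, machine $i$ gives each $q\in Q_i$ the local weight
$r^{\ell_{t-1}(q)}$. Let $W_i$ be its total local weight. The machine rounds
$W_i$ up to a power of two $\widehat W_i$ and reports only the exponent, which
keeps the message short. To make a draw, the coordinator picks a machine with
probability proportional to $\widehat W_i$, and that machine picks a point of
$Q_i$ with probability proportional to its local weight.

\begin{lemma}\label{lem:machines}
The point picked in this way is a $w_{t-1}$-draw.
\end{lemma}

The proof is in Appendix~\ref{app:machines}.

\subsection{Nets and Approximation Guarantees}\label{sec:nets}

Theorem~\ref{thm:main} applies to any net for which (P3) holds. For inputs in
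$[-1,1]^d$, the \emph{lattice net} rounds each coordinate to the nearest multiple
of $\eps/\sqrt d$. This moves a point by at most $\eps/2$, and we may take
$N=\lfloor2+2\sqrt d/\eps\rfloor^d$. For $\eps\le1/2$ we have
$(1/\eps)^d\le N\le(\sqrt d/\eps)^{3d}$. Thus $\log N=O(d\log(d/\eps))$, and
Corollary~\ref{cor:lattice} follows from Theorem~\ref{thm:main}.

For inputs in $G$, the centered net of~\cite{CGW25} rounds the direction and the
length of $p-p_0$ separately. This adds about $\log\log_{1+\eps}(\Delta d)$ to
$\log N$, a term treated there as negligible. Theorem~\ref{thm:main} covers that
net as it is. The only application in~\cite{CGW25} that uses it is MEB, and
Appendix~\ref{app:meb} shows that for MEB a shifted and scaled lattice net avoids
the extra term.

\appendix

\section{Algorithm Specifics}\label{app:algorithm}

This appendix proves the claim and the two lemmas of
Section~\ref{sec:algorithm}.

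\subsection{Proof of Claim~\ref{clm:correct}}\label{app:correct}

We first bound the weight of the violators in one iteration.

\begin{lemma}\label{lem:violators}
Let $X_1,\dots,X_m$ be independent, identically distributed $w$-draws. Let $Y$ be
the set of points among them, and let $V$ be the set of points of $Q$ that
violate $f(Y)$. Then $\E[w(V)]\le\frac{8\nu}{m}\,w(Q)$.
\end{lemma}

\begin{proof}
Take one more independent draw $X_0$ from the same distribution. Let $C$ be the
set of points among $X_0,\dots,X_m$, and let $Y_i$ be the set of points among the
$X_j$ with $j\ne i$, so that $Y_0=Y$. Call an index $i$ \emph{bad} if $X_i$ is a
point that violates $f(Y_i)$.

Choose at most $\nu$ indices whose draws form a basis $B$ of $C$. For any other
index $i$ we have $B\subseteq Y_i\subseteq C$, so $f(Y_i)=f(C)$, which no point
of $C$ violates. Hence at most $\nu$ of the $m+1$ indices are bad. By symmetry,
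index $0$ is bad with probability at most $\nu/(m+1)$. On the other hand, given
$X_1,\dots,X_m$, index $0$ is bad exactly when $X_0\in V$, which has probability
at least $w(V)/(8w(Q))$. Taking expectations gives
$\E[w(V)]/(8w(Q))\le\nu/(m+1)$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:correct}]
Let $V_t$ be the set of points of $Q$ that violate $x_t$, so that
$w_t(Q)\le w_{t-1}(Q)+r\,w_{t-1}(V_t)$. Conditioned on the first $t-1$
iterations, Lemma~\ref{lem:violators} bounds the expectation of the right-hand
side by $(1+8\nu r/m)\,w_{t-1}(Q)=(1+1/\nu)\,w_{t-1}(Q)$. Therefore
\[
\E[w_T(Q)]\ \le\ M(1+1/\nu)^{\nu u}\ \le\ Me^u.
\]

Fix a basis $B$ of $Q$. By monotonicity $x_t\le f(Q)$ for all $t$. So if the
output is wrong, then $x_t<f(Q)=f(B)$ for all $t$, and in each of the $\nu u$
iterations some point of $B$ violates $x_t$. Since $|B|\le\nu$, one point of $B$
does so at least $u$ times, and hence $w_T(Q)\ge r^u$. By Markov's inequality
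and~\eqref{eq:parameters}, this has probability at most
\[
M(e/r)^u\ \le\ M^{1-u/(2s)}\ \le\ M^{-(c+1)}.\qedhere
\]
\end{proof}

\begin{note}
A wrong output can be recognized. The output is at most $f(Q)$, so it equals
$f(Q)$ exactly when no point of $Q$ violates it. One more pass or round can count
the violators.
\end{note}

\subsection{Proof of Lemma~\ref{lem:sketch}}\label{app:sketch}

\begin{proof}
Net points outside $Q$ contribute nothing to~\eqref{eq:counters}, so
\[
z_0=\sum_{q\in A_j}v_q,\qquad
z_0z_2-z_1^2=\sum_{\substack{q,q'\in A_j\\ q<q'}}v_qv_{q'}(q-q')^2.
\]
Every term in these sums is positive. Thus $A_j$ is nonempty exactly when
$z_0>0$. It has a single element exactly when, in addition, $z_0z_2=z_1^2$, and
that element is $z_1/z_0$.

Now let $W=w(Q)$. Since $1\le W\le2^{L-1}$, there is a $j\in\{0,\dots,L\}$ for
which $\alpha=2^{j-L}$ satisfies $1/4<\alpha W\le1/2$. For this $j$ and each
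$q\in Q$, the threshold $2^jw(q)$ is an integer below $2^L$. So the events
$q\in A_j$ have probabilities $\alpha w(q)$, and they are pairwise independent.
By a union bound,
\[
\Pr\bigl[A_j=\{q\}\bigr]
\ \ge\ \alpha w(q)-\sum_{q'\in Q\setminus\{q\}}\alpha^2w(q)w(q')
\ \ge\ \alpha w(q)\,(1-\alpha W)
\ \ge\ \frac{w(q)}{8W}.
\]
The sampler returns $q$ whenever $A_j=\{q\}$, and it never returns a point
outside $Q$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:machines}}\label{app:machines}

\begin{proof}
Write $w=w_{t-1}$ and $\widehat W=\sum_i\widehat W_i$. By the choice of $w_0$,
the local weights of a point $q$ add up to $w(q)$ over the machines that hold it.
Hence $\sum_iW_i=w(Q)$. Since $W_i\le\widehat W_i\le2W_i$, the point $q$ is
picked with probability
\[
\sum_{i:\ q\in Q_i}\frac{\widehat W_i}{\widehat W}\cdot
\frac{r^{\ell_{t-1}(q)}}{W_i}
\ \ge\ \frac{w(q)}{\widehat W}\ \ge\ \frac{w(q)}{2\,w(Q)}.\qedhere
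\]
\end{proof}

\section{Application Specifics}\label{app:models}

We now prove Theorem~\ref{thm:main} by counting resources. In every model
$M\ge N\ge2$, so Claim~\ref{clm:correct} bounds the failure probability of
Algorithm~\ref{alg:main} by $N^{-c}/2$. When the algorithm succeeds, (P3) turns
$f(Q)$ into the required approximation.

\subsection{The Multipass Streaming Model}\label{app:streaming}

If the net is centered, a first pass takes the first point as $p_0$ and computes
$D^2$, which gives $\delta$.

Run Algorithm~\ref{alg:main} with $w_0\equiv1$ and $M=N$. Iteration $t$ is one
pass, in which we run $m$ independent copies of the sampler of
Section~\ref{sec:sketch} with the weights $r^{\ell_{t-1}(q)}$. These are computed
from the stored solutions as points arrive. The total weight never exceeds
$Nr^T$, so we may take
\[
L=1+\lceil\log(Nr^T)\rceil
=O\Bigl(\log N+ds\Bigl(1+\frac{\log N}{s}\Bigr)\Bigr)=O(d\log N),
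\]
where the last step uses $s\le\log N$.

The final value of each counter lies in $[0,nN^2]$. We keep it modulo the least
power of two above $nN^2$, which takes $O(1)$ words. A sampler has $3(L+1)$
counters and a hash function of $O(L)$ bits. Together with the stored solutions,
the space is
\[
O(mL+T)=O\bigl(d^3N^{1/(2s)}\log N\bigr)
\]
words. The number of passes is at most $T+1=O(ds)$.

\subsection{The Strict Turnstile Model}\label{app:turnstile}

The counters are linear in $v$, so once the net is fixed, the implementation in
Appendix~\ref{app:streaming} works unchanged. It remains to find $p_0$ and
$\delta$ for a centered net.

To find $p_0$, apply the sampler of Section~\ref{sec:sketch} to the
multiplicities of the original points. Use $G$ in place of the net, unit weights,
and $L=1+\lceil\log|G|\rceil$. By Lemma~\ref{lem:sketch}, it returns a point of
$P$ with probability at least $1/8$. The sets $A_j$ are nested and $A_L$ is
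nonempty, so the output is determined by the first nonempty set. Binary search on
$j$ finds this set in $O(\log L)=O(\log d+\log\log(\Delta d))$ passes. Each pass
keeps only $h$ and the three counters of the set being probed, which take $O(1)$
words. We run $O(\log N)$ independent copies during the same passes, so that all
of them fail with probability at most $N^{-c}/2$.

To find $\delta$, note that one pass with one counter gives the number of points
of $P$ at distance more than $\rho$ from $p_0$, and so decides whether
$D\le\rho$. We first test $\rho=0$. If $D>0$, then $1\le D\le2\Delta\sqrt d$, and
binary search over the powers of two finds the least one with $\delta\ge D$. This
takes $O(\log\log(\Delta d))$ passes.

In total we use $O(ds+\log\log(\Delta d))$ passes and the same space as before,
and we fail with probability at most $N^{-c}$.

\subsection{The Coordinator Model}\label{app:coordinator}

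In the first round, each machine sends one of its points or reports that it has
none. Machines with no points are ignored from then on, so we may assume
$k\le n$. If the net is centered, the coordinator announces one of the received
points as $p_0$, collects each machine's largest squared distance from $p_0$, and
announces $\delta$. It also announces $r$. This takes $O(1)$ rounds of load
$O(k)$.

Run Algorithm~\ref{alg:main} with $w_0$ and $M=kN$ as in
Section~\ref{sec:machines}. Iteration $t$ takes two rounds.
\begin{enumerate}
\item The coordinator sends $x_{t-1}$ to every machine if $t>1$. Machine $i$
replies with $\lceil\log W_i\rceil$.
\item The coordinator picks $m$ machines independently, with probabilities
proportional to $\widehat W_i$, and tells each machine how often it was picked.
Each machine replies with that many independent picks from $Q_i$.
\end{enumerate}
By Lemma~\ref{lem:machines}, the coordinator now holds $m$ independent,
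identically distributed $w_{t-1}$-draws, and it computes $x_t$.

The exponents, the counts, and $r$ are at most polynomial in $d$, $k$, and $N$,
so each fits in $O(1)$ words. The load is therefore $O(m+k)$. Since $s\ge1$ and
$2ab\le a^2+b^2$,
\[
m=O\bigl(d^2(kN)^{1/(2s)}\bigr)=O\bigl(d^2N^{1/(2s)}\sqrt k\bigr)
=O\bigl(d^4N^{1/s}+k\bigr).
\]
The number of rounds is $2T+O(1)=O(ds)$.

\subsection{The Parallel Computation Model}

One machine plays the coordinator in addition to its own role. Each round of the
coordinator model becomes two rounds, one for the messages and one for the
replies, and the load does not increase. This completes the proof of
Theorem~\ref{thm:main}.\qed

\subsection{A Lattice Net for the MEB Problem}\label{app:meb}

This subsection is not needed for Theorem~\ref{thm:main}. It checks (P3) for MEB
with a centered net whose size does not depend on $\Delta$.

Snap $(p-p_0)/\delta\in[-1,1]^d$ to the lattice net of Section~\ref{sec:nets},
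and then undo the shift and the scaling. The net has at most
$\lfloor2+2\sqrt d/\eps\rfloor^d$ points. Let $\rho^*$ be the radius of the MEB
of $P$. Since $p_0\in P$, we have $D\le2\rho^*$, so every point moves by at most
$\eta=\eps\delta/2\le2\eps\rho^*$. The MEB of $Q$ therefore has radius at most
$\rho^*+\eta$. Enlarging any ball that contains $Q$ by $\eta$ gives a ball that
contains $P$. For the MEB of $Q$, the enlarged radius is at most
$\rho^*+2\eta\le(1+4\eps)\rho^*$, and for a $(1+O(\eps))$-approximate ball it is
at most $(1+O(\eps))\rho^*$.

\end{document}
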